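\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem*{thma}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\lieh}{{\mathfrak h}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\lier}{{\mathfrak r}}
\newcommand{\lies}{{\mathfrak s}}
\newcommand{\lieu}{{\mathfrak u}}
\newcommand{\liev}{{\mathfrak v}}
\newcommand{\liew}{{\mathfrak w}}
\newcommand{\gl}{{\mathfrak{gl}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}

\title[Crystallographic actions in real rank one]{Algebraic crystallographic actions in real rank one: a short proof}
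\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a real algebraic group $G$ act on a contractible algebraic manifold $X$, with a fixed point for a maximal reductive subgroup, and let $\Gamma\leq G$ act properly discontinuously and cocompactly. Dekimpe and Petrosyan proved that $\Gamma$ is virtually polycyclic if $G$ has no simple subgroup of real rank greater than one. They also proved that $X$ is isomorphic to the unipotent radical of $G$ if $\Gamma$ is virtually polycyclic and Zariski dense. We give a short proof of both statements. It does not use the classification of simple Lie algebras or of their representations, and it does not construct connected hulls of discrete solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

By Bieberbach's first theorem, a discrete cocompact group of Euclidean isometries is virtually abelian. Auslander's conjecture, which originates in \cite{Au}, is the affine counterpart of this theorem. It predicts that a group acting properly discontinuously and cocompactly on $\R^n$ by affine maps is virtually polycyclic. Fried and Goldman \cite{FG} proved it for $n=3$. In arbitrary dimension, it was proved by Goldman and Kamishima \cite{GK} for Lorentz motions, and by Grunewald and Margulis \cite{GM} for linear parts in a reductive group of real rank one. Tomanov \cite{T1} and Soifer \cite{So} then allowed any number of simple factors of real rank at most one.

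Since some finitely generated nilpotent groups have no such affine action \cite{Be}, one also studies polynomial actions and affine actions on nilpotent Lie groups. Dekimpe and Petrosyan \cite{DP} treated all of these together, as restrictions of actions of algebraic groups on algebraic manifolds, that is, on nonsingular real affine varieties.

\begin{definition}
A group action on a contractible manifold is \emph{crystallographic} if it is properly discontinuous and has compact quotient.
\end{definition}

Our purpose is to give a simpler proof of their main theorem \cite[Theorem A]{DP}.

\begin{thma}[Theorem \ref{thm: main}]
Let $G$ be a real algebraic group with unipotent radical $U$ and maximal reductive subgroup $H$. Consider an algebraic action of $G$ on a contractible algebraic manifold $X$ in which $H$ fixes a point $x_0$ and a subgroup $\Gamma\leq G$ acts crystallographically.
\begin{enumerate}[(a)]
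\item If all simple subgroups of $G$ have real rank at most one, then $\Gamma$ is virtually polycyclic.
\item If $\Gamma$ is virtually polycyclic and Zariski dense in $G$, then $u\mapsto ux_0$ is a $G$-equivariant isomorphism $U\to X$, where $wh\cdot u=whuh^{-1}$ for $u,w\in U$ and $h\in H$.
\end{enumerate}
\end{thma}

Tomanov \cite[Theorem 1.2]{T2} independently obtained part (a), stated for homogeneous spaces and with virtual solvability as the conclusion. His proof is the shortest earlier one known to us. Both \cite{DP} and \cite{T2} follow the plan of \cite{T1,So}, and so do we. One first removes the solvable normal subgroups of $\Gamma$. Cohomological dimension then bounds $\dim X$ by the dimension of a symmetric space, and the representation of $H$ on $T_{x_0}X$ contradicts this bound. We replace the arguments for the two substantial steps of this plan.

The first is the final contradiction. In \cite{DP} it is quoted from \cite[Lemma 5]{So}. In \cite[Section 3]{T2} it rests on the list of simple groups of rank one and the dimensions of their smallest representations, followed by a decomposition into tensor products and a determination of all extremal cases. We use none of this. For a simple group of rank one, a quadratic map sends an orbit in the unit sphere of the representation onto a sphere in the tangent space of the symmetric space. This gives the inequality and also settles the case of equality. Products are handled by splitting the representation in two (Lemma \ref{lem: linear}).

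The second is the removal of solvable normal subgroups. In \cite[Lemmas 2.6--2.9]{DP} and \cite[Lemma 2.2, Proposition 2.3]{T2}, a discrete solvable group is virtually embedded as a lattice in a connected Lie group, whose orbits must then be compared with those of the Zariski closure. We remove only one abelian normal subgroup at a time. Once the action is faithful, such a subgroup is an ordinary lattice in a vector group (Lemma \ref{lem: abelian}), so there is nothing to construct. This induction also yields polycyclicity directly.

The remaining ingredients are known. Apart from the classical facts listed at the start of Section 2, we prove them all, each in a few lines, and indicate where they come from. No result of \cite{DP,So,T1,T2} is assumed. References to numbered statements of \cite{DP,T2} are to the arXiv versions.

\section{Crystallographic Actions}

By an \emph{algebraic group} we mean a subgroup of finite index in the group of real points of a linear algebraic group over $\R$. With this convention, the quotient by a Zariski closed normal subgroup is again an algebraic group. Reductive subgroups are Zariski closed, but need not be connected. We write $G^\circ$ for the identity component in the usual topology and use German letters for Lie algebras. Besides the basic theory of algebraic groups \cite{Bo}, we need the following facts.

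\begin{enumerate}[(F1)]
\item An algebraic group is the semidirect product $U\rtimes H$ of its unipotent radical and any maximal reductive subgroup. Every reductive subgroup is conjugate into $H$ by an element of $U$ \cite{M2}.
\smallskip
\item The Zariski closed subgroups $V$ of a unipotent group $U$ are its connected Lie subgroups, and each $U/V$ is diffeomorphic to a Euclidean space \cite[Section 1.2]{CG}.
\smallskip
\item A group acting crystallographically is finitely generated \cite[I.8.10]{BH}. If it is linear over $\R$, it is therefore virtually torsion-free, by Selberg's lemma. If a torsion-free group $\Gamma$ acts properly discontinuously on a contractible manifold $M$, then $\cd\Gamma\leq\dim M$, with equality exactly when the quotient is compact \cite[VIII.8.1]{Br}. A group with a subnormal series of $m$ infinite cyclic factors has cohomological dimension $m$ \cite[Section 8.8]{Gr}.
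\smallskip
\item (Auslander) Let $R$ be a closed connected solvable normal subgroup of a Lie group $L$, and let $\Delta\leq L$ be discrete. Then the closure of the image of $\Delta$ in $L/R$ has solvable identity component \cite[Theorem 8.24]{Ra}.
\smallskip
\item A semisimple subalgebra $\lies\subseteq\gl(W)$ is stable under transposition for some inner product on the real vector space $W$ \cite{M1}. Its skew-symmetric and symmetric elements then form a Cartan decomposition $\lies=\liek\oplus\liep$. In particular, all ideals of $\lies$ are stable under transposition, the real rank is the largest dimension of an abelian subspace of $\liep$, and the symmetric space is diffeomorphic to $\liep$ \cite[Chapter VI]{Kn}.
\end{enumerate}

For the induction it is convenient to retain only what we use of an algebraic action. A smooth action of an algebraic group on a contractible manifold is \emph{admissible} if all isotropy groups are Zariski closed and every reductive subgroup has a fixed point. By (F1), it suffices to check the last condition for one maximal reductive subgroup. Thus the action in Theorem A is admissible. An action stays admissible when we restrict it to a Zariski closed subgroup or divide by its kernel.

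In the next four lemmas, $G=U\rtimes H$ acts admissibly on $X$, the point $x_0$ is fixed by $H$, and $\Gamma\leq G$ acts crystallographically. In particular, $\Gamma$ is discrete. The isotropy group of $x_0$ is $VH$, where $V=\{u\in U\mid ux_0=x_0\}$. We call the pair $(G,\Gamma)$ \emph{reduced} if $G$ acts faithfully and $\Gamma$ is torsion-free and Zariski dense in $G$.

For affine actions, the first lemma goes back to Goldman and Hirsch \cite{GH} and to Margulis (see \cite{So}). The use of cohomological dimension is as in \cite[Lemma 1.1]{T1} and \cite[Lemma 2.5]{DP}.

\begin{lemma}\label{lem: transitive}
The group $U$ is transitive on $X$. Hence $X=G/VH=U/V$ as smooth manifolds.
\end{lemma}

\begin{proof}
We may take $\Gamma$ torsion-free. The orbit map $G/VH\to X$ is an injective equivariant immersion, so $\Gamma$ acts properly discontinuously on the contractible manifold $G/VH=U/V$. By (F3),
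\[\dim X=\cd\Gamma\leq\dim U/V\leq\dim X.\]
Therefore the orbit $Gx_0=Ux_0$ is open and, again by (F3), its quotient by $\Gamma$ is compact. This quotient is thus open and closed in the connected manifold $\Gamma\backslash X$, so $Ux_0=X$.
\end{proof}

Our induction step is modelled on the familiar operation of dividing an affine space by the span of the translations in a crystallographic group.

\begin{lemma}\label{lem: abelian}
Let $(G,\Gamma)$ be reduced, and let $N$ be the Zariski closure of a nontrivial abelian normal subgroup of $\Gamma$. Then $\Lambda=\Gamma\cap N$ is isomorphic to some $\Z^k$. Moreover, $G/N$ acts admissibly on a manifold $\widetilde X$ with $\dim\widetilde X<\dim X$, and its subgroup $\Gamma/\Lambda$ acts crystallographically on $\widetilde X$.
\end{lemma}

\begin{proof}
The group $N$ is abelian, and it is normal in $G$ because $\Gamma$ is Zariski dense. Its semisimple elements therefore form a reductive normal subgroup of $G$. The fixed point set of this subgroup is nonempty and $G$-invariant, so it is all of $X$ by Lemma \ref{lem: transitive}. By faithfulness, the subgroup is trivial. Thus $N$ is unipotent, so $N\leq U$ and $N\cong\R^k$. The subgroup $\Lambda$ is discrete and spans $N$. Hence $\Lambda\cong\Z^k$, and $N=\Lambda C$ for some compact set $C$ containing the identity.

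Put $\widetilde X=G/NVH=U/NV$. By (F2), this manifold is contractible and the action of $G/N=(U/N)\rtimes H$ on it is admissible. The fibres of $X\to\widetilde X$ are the $N$-orbits. They have positive dimension, since $N$ is connected and acts nontrivially.

The action of $\Gamma/\Lambda$ on $\widetilde X$ is cocompact because that of $\Gamma$ on $X$ is. Any compact set $\widetilde D\subseteq\widetilde X$ lies in the image of a compact set $D\subseteq X$. If $\gamma\in\Gamma$ and $\gamma\widetilde D$ meets $\widetilde D$, then $\gamma D$ meets $ND=\Lambda CD$. So the coset $\Lambda\gamma$ contains one of the finitely many $\delta\in\Gamma$ with $\delta CD\cap CD\neq\emptyset$. This proves proper discontinuity.
\end{proof}

When the induction step is not available, Auslander's theorem bounds the dimension of $X$, as in \cite[Proposition 2.4]{T2}.

\begin{lemma}\label{lem: bound}
Let $(G,\Gamma)$ be reduced, and suppose that $\Gamma$ has no nontrivial abelian normal subgroup. Then $\dim X\leq\dim Y$, where $Y$ is the symmetric space of the semisimple Lie algebra $[\lieh,\lieh]$.
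\end{lemma}

\begin{proof}
Let $R$ be the solvable radical of the Lie group $G^\circ$, so that $\lieg/\lier\cong[\lieh,\lieh]$. The group $\Gamma\cap R$ is trivial, for otherwise the last nontrivial term of its derived series would be abelian and normal in $\Gamma$. Hence $\Delta=\Gamma\cap G^\circ$ embeds in $G^\circ/R$.

By (F4), the closure of the image of $\Delta$ has a solvable Lie algebra. This subalgebra of $\lieg/\lier$ is invariant under $\Gamma$, hence under $G$ by Zariski density. It is thus a solvable ideal, and so it is zero. Therefore $\Delta$ is discrete in $G^\circ/R$. This semisimple group has finite centre, being a quotient of a connected linear semisimple group. So $\Delta$ acts properly discontinuously on $Y$. As $\Delta$ has finite index in $\Gamma$, (F3) gives $\dim X=\cd\Delta\leq\dim Y$.
\end{proof}

We turn to the representation $\rho:H\to\GL(W)$ induced by $\Ad$ on
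\[W=T_{x_0}X=\lieg/(\liev+\lieh)=\lieu/\liev.\]
The two assertions below correspond to \cite[Lemmas 2.12 and 2.14]{DP}. For the first, a local form of the linearization in \cite[Proposition 2.6]{T2} is enough. The second is the classical eigenvalue one condition (see \cite{KS}), which we derive from the Jordan decomposition as in \cite{DP,T2}.

\begin{lemma}\label{lem: isotropy}
Let $(G,\Gamma)$ be reduced and $\dim X>0$. Then $\rho$ is faithful, and $1$ is an eigenvalue of every element of $\rho(H)$.
\end{lemma}

\begin{proof}
Since $H$ is reductive, $\liev$ has an $H$-invariant complement $\liew$ in $\lieu$. An element of $\ker\rho$ acts trivially on $\liew$, so it fixes every point of $\exp(\liew)x_0$. This set is a neighbourhood of $x_0$, by the inverse function theorem. The action on the connected manifold $G/VH$ is analytic, so the element acts trivially and is the identity.

Let $\psi:G\to H$ be the projection, and let $\gamma\in\Gamma$ be nontrivial. The semisimple part of $\gamma$ lies in a reductive subgroup. By (F1), some $U$-conjugate $g$ of $\gamma$ has Jordan decomposition $g=s\exp Z$, with $s\in H$ and with $Z\in\lieg$ nilpotent and fixed by $\Ad(s)$. Being torsion-free, $\Gamma$ acts freely, so $gx_0\neq x_0$. Hence $Z\notin\liev+\lieh$, and $\rho(s)$ has the eigenvalue $1$. But $\rho(s)$ is the semisimple part of $\rho\psi(g)=\rho\psi(\gamma)$. Thus the regular function $a\mapsto\det(\rho\psi(a)-1)$ on $G$ vanishes at $\gamma$. It also vanishes at the identity, since $W\neq0$. By Zariski density it vanishes on all of $G$.
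\end{proof}

Our last lemma is pure linear algebra, and it is the only place where real rank matters. The map $\mu$ in its proof is the usual moment map of a real representation (see \cite{RS}). We need only its definition.

\begin{lemma}\label{lem: linear}
Let $W\neq0$ be a Euclidean vector space, and let $\lies=\liek\oplus\liep\subseteq\gl(W)$ be a semisimple subalgebra stable under transposition. Suppose that its simple ideals have real rank at most one. Then $\dim\liep\leq\dim W$. If equality holds, then $\liep$ contains an invertible operator.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. Discarding the simple ideals contained in $\liek$ does not change $\liep$, so we assume that there are none. We may also assume $\lies\neq0$, and then $\dim W\geq2$.

\medskip

\noindent\underline{{\bf Case 1:} $\lies$ is simple.}\\[1mm]
Give $\liep$ the inner product $\tr(PQ)$. We first note that
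\begin{equation}\label{eq: rankone}
\liep=\R P+[\liek,P]\qquad\mbox{for every nonzero }P\in\liep.
\end{equation}
Indeed, if $Q\in\liep$ is orthogonal to $[\liek,P]$, then $\tr(Z[P,Q])=\tr([Z,P]Q)=0$ for all $Z\in\liek$. Taking $Z=[P,Q]$ gives $[P,Q]=0$, so $Q\in\R P$ because the real rank is one.

Define $\mu:W\to\liep$ by
\[\tr(\mu(w)Q)=\langle Qw,w\rangle\qquad\mbox{for all }Q\in\liep.\]
Let $K$ be the compact group of orthogonal transformations of $W$ that normalize $\lies$. Its Lie algebra contains $\liek$, it acts on $\liep$ by conjugation, and $\mu$ is $K$-equivariant. A nonzero symmetric operator has a nonzero quadratic form, so $\mu(w)\neq0$ for some unit vector $w$. By (\ref{eq: rankone}) and equivariance,
\[\dim\liep-1\;\leq\;\dim K\cdot\mu(w)\;\leq\;\dim Kw\;\leq\;\dim W-1.\]

If $\dim\liep=\dim W$, then the compact orbit $Kw$ is open in the connected unit sphere, so it is the whole sphere. Hence $\mu$ vanishes only at $0$. Now let $P\in\liep$ be nonzero and suppose $Pv=0$. For all $Z\in\liek$,
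\[\langle[Z,P]v,v\rangle=\langle ZPv,v\rangle-\langle Zv,Pv\rangle=0.\]
Since also $\langle Pv,v\rangle=0$, equation (\ref{eq: rankone}) gives $\mu(v)=0$. So $v=0$, and $P$ is invertible.

\medskip

\noindent\underline{{\bf Case 2:} $\lies$ is not simple.}\\[1mm]
We claim that there are an ideal $\lies'=\liek'\oplus\liep'$ of $\lies$ and an orthogonal decomposition $W=W_1\oplus W_2$ into nonzero $\lies'$-invariant subspaces such that
\begin{equation}\label{eq: split}
\dim\liep\leq\dim(\liep'|_{W_1})+\dim(\liep'|_{W_2}).
\end{equation}
If $W$ is reducible, take $\lies'=\lies$, a proper nonzero submodule $W_1$, and $W_2=W_1^\perp$.

If $W$ is irreducible, write $\lies=\lies'\oplus\lies''$ as a sum of ideals whose symmetric parts satisfy $\dim\liep'\geq\dim\liep''>0$. A nonzero element of $\liep''$ is symmetric and has trace zero, so it has an eigenspace $W_1$ different from $0$ and $W$. Both $W_1$ and $W_2=W_1^\perp$ are $\lies'$-invariant. The kernel of $\lies'$ on $W_j$ is an ideal of $\lies$. The vectors annihilated by this ideal form an $\lies$-submodule containing $W_j$, which must be $W$. So the kernel is zero, and the right-hand side of (\ref{eq: split}) equals $2\dim\liep'\geq\dim\liep$. This proves the claim.

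By induction, applied to $\lies'|_{W_j}$, we have $\dim(\liep'|_{W_j})\leq\dim W_j$ for $j=1,2$. Then (\ref{eq: split}) gives $\dim\liep\leq\dim W$. If equality holds here, it holds for both $j$. By induction, neither of the polynomials $P\mapsto\det(P|_{W_j})$ then vanishes identically on $\liep'$. Hence neither does their product $\det P$.
\end{proof}

\begin{remark}
Equality occurs for $\mathfrak{sl}_2(\R)$ on $\R^2$ and for $\mathfrak{so}(2,2)$ on $\R^4$. The rank hypothesis cannot be dropped: for $\mathfrak{so}(3,2)$ on $\R^5$ we have $\dim\liep=6$.
\end{remark}

\section{Main Results}

We can now prove \cite[Theorem A]{DP}.

\begin{theorem}\label{thm: main}
Let $G$ be a real algebraic group with unipotent radical $U$ and maximal reductive subgroup $H$. Consider an algebraic action of $G$ on a contractible algebraic manifold $X$ in which $H$ fixes a point $x_0$ and a subgroup $\Gamma\leq G$ acts crystallographically.
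\begin{enumerate}[(a)]
\item If all simple subgroups of $G$ have real rank at most one, then $\Gamma$ is virtually polycyclic.
\item If $\Gamma$ is virtually polycyclic and Zariski dense in $G$, then $u\mapsto ux_0$ is a $G$-equivariant isomorphism $U\to X$, where $wh\cdot u=whuh^{-1}$ for $u,w\in U$ and $h\in H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The hypothesis says that the simple subalgebras of $\lieg$ have real rank at most one. This passes to subalgebras of $\lieg$ and, by Levi's theorem, to quotients. We prove the assertion for all admissible actions, by induction on $\dim X$. If $X$ is a point, then $\Gamma$ is finite. So let $\dim X>0$.

After passing to a subgroup of finite index, $\Gamma$ is torsion-free. It then meets the kernel $M$ of the action of $G$ trivially. Replacing $G$ by the Zariski closure of $\Gamma$ in $G/M$, we may assume that $(G,\Gamma)$ is reduced.

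Suppose that $\Gamma$ has no nontrivial abelian normal subgroup. By Lemma \ref{lem: isotropy}, $d\rho$ maps $[\lieh,\lieh]$ isomorphically onto a subalgebra $\lies\subseteq\gl(W)$. Write $\lies=\liek\oplus\liep$ as in (F5). Lemma \ref{lem: bound} gives $\dim W\leq\dim\liep$. By Lemma \ref{lem: linear}, equality holds and some $P\in\liep$ is invertible. The eigenvalues of $P$ are real and nonzero, so $1$ is not an eigenvalue of $\exp P\in\rho(H)$. This contradicts Lemma \ref{lem: isotropy}.

Thus Lemma \ref{lem: abelian} applies. By induction, $\Gamma/\Lambda$ is virtually polycyclic. Since $\Lambda\cong\Z^k$, so is $\Gamma$.

\medskip

(b) Choose a subnormal series $\{e\}=\Gamma_0\lhd\Gamma_1\lhd\dots\lhd\Gamma_m$ with infinite cyclic factors and with $\Gamma_m$ of finite index in $\Gamma$. By (F3), $m=\dim X$. Let $G_i$ be the Zariski closure of $\Gamma_i$ and $U_i$ its unipotent radical. Then $G_{i-1}\lhd G_i$ and $U_{i-1}=U_i\cap G_{i-1}$. Also $U_m=U$, because $G_m$ has finite index in $G$.

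The group $G_i/G_{i-1}$ has a Zariski dense cyclic subgroup. It is therefore abelian and projects onto its unipotent radical $U_i/U_{i-1}$. So $U_i/U_{i-1}$ is a vector group with a Zariski dense cyclic subgroup, and has dimension at most one. Together with Lemma \ref{lem: transitive}, this gives
\[\dim U\leq m=\dim X=\dim U-\dim V.\]
As $V$ is connected, it is trivial. Hence $\phi:U\to X$, $u\mapsto ux_0$, is a diffeomorphism. It is equivariant, because $whux_0=whuh^{-1}x_0$.

To see that $\phi$ is an isomorphism of varieties, we complexify the action. The isotropy group of $x_0$ in $U_\C$ is a unipotent group over $\R$ whose only real point is the identity, so it is trivial. The orbit $U_\C x_0$ is closed \cite[4.10]{Bo} and contains $X$, so it is the Zariski closure $X_\C$ of $X$. In characteristic zero, the orbit map $U_\C\to X_\C$ is then an isomorphism defined over $\R$ \cite[6.7]{Bo}.
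\end{proof}

\begin{remark}
The inequality $\dim U\leq m$, reproved above, is \cite[Lemma 4.36]{Ra}. For affine and for polynomial actions, the simple transitivity of $U$ goes back to \cite{FG} and \cite{BD}, respectively.
\end{remark}

\begin{remark}
In real algebraic geometry, regular maps are often allowed to have denominators without real zeros. The theorem holds with this convention as well. Only the last paragraph of the proof changes, since $\phi$ and the action now complexify to rational maps.

Let $O\subseteq U_\C$ be the dense open set of those $p$ such that $\phi$ is defined at $p$ and the action is defined at $(e,\phi(p))$. For $p\in O$, we have $\phi(gp)=g\phi(p)$ as rational functions of $g\in U_\C$. So if $p,q\in O$ and $\phi(p)=\phi(q)$, then $\phi$ is invariant under right translation by $p^{-1}q$. Since $\phi$ is generically finite and $U_\C$ is torsion-free, $p=q$. Thus $\phi$ is birational, and its inverse is regular on a nonempty Zariski open subset of $X$. By equivariance, it is regular on all $U$-translates of this subset, and these cover $X$.
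\end{remark}

\end{document}
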